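# The optimal degree in the matrix Fejér–Riesz theorem with gaps, and the truncated matrix moment problem on several intervals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a finite union of compact intervals. We determine, up to absolute constant factors, how much extra degree is needed in sum-of-squares certificates for matrix and operator polynomials that are positive semidefinite on $K$. The answer is an explicit expression in harmonic measure. It also gives the optimal extension length in the truncated matrix moment problem on $K$. We then give a solvability criterion for that problem which needs no extension, and make it fully explicit for two intervals.

## 1. Introduction

Throughout,
$$K=I_1\cup\dots\cup I_m,\qquad I_j=[a_j,b_j],\qquad a_1<b_1<\dots<a_m<b_m,\qquad m\ge2 .$$
The *gaps* are $\Gamma_0=(-\infty,a_1)$, $\Gamma_k=(b_k,a_{k+1})$ for $0<k<m$, and $\Gamma_m=(b_m,\infty)$. Let $E$ be the set of endpoints and put $\Delta=-\prod_j(x-a_j)(x-b_j)$, so that $K=\{\Delta\ge0\}$.

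Zalar and Zobovič [ZZ1] studied matrix quadrature rules with a prescribed node, as a step towards truncated matrix moment problems with constraints on the support. In [ZZ2] they solved the problem on a line or half-line with finitely many points excluded. We exclude whole intervals. The problem is then dual to a question about sums of squares.

A *certificate of degree $D$* for a Hermitian matrix polynomial $F$ is an identity
$$F=\sum_i w_i\,Q_iQ_i^*,$$
where the $Q_i$ are matrix polynomials, the $w_i\in\mathbb R[x]$ are nonnegative on $K$, and each term has degree at most $D$. By [KMS], one may assume without changing $D$ that each $w_i$ is a product of distinct *natural generators* $x-a_1$, $(x-b_k)(x-a_{k+1})$, $b_m-x$.

The **excess** $e(K)$ is the least integer $c\ge0$ such that, for every $n$, every $F\succeq0$ on $K$ of degree at most $n$ and of any size has a certificate of degree $n+c$.

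### Previous results

- Scalar polynomials need no extra degree [KMS]. Equivalently, finitely many localizing Hankel matrices solve the scalar moment problem on $K$; see also [KN]. The same holds for matrices on one interval [DS].
- Zalar [Z] proved that matrix certificates exist, without a degree bound. Sun and Zalar [SZ] showed that an interval together with a point needs no extra degree, and raised the problem of degree bounds for other sets.
- The strongest results are those of Jindal and Zalar [JZ, Theorems A–C]. They prove that $e(K)<\infty$, also for operator coefficients and for sets with isolated points. They show that $e(K)\to\infty$ along a family of pairs of intervals, one of which shrinks to a point. They also show that $e(K)$ stays bounded when $K$ lies in a fixed interval and all interval lengths and gap lengths are bounded below.

These theorems give no estimate of $e(K)$ in terms of $K$.

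### New results

Let $\omega_x$ be the harmonic measure of $\Omega=\widehat{\mathbb C}\setminus K$ at $x$. Then $\omega=\omega_\infty$ is the equilibrium measure of $K$. Define
$$\kappa=\kappa(K)=\max_{1\le j\le m}\ \frac1{\omega(I_j)}\sum_{k=0}^m\ \sup_{x\in\Gamma_k}\omega_x(I_j),\qquad \ell=\min_j\omega(I_j).$$

**Theorem 1.** *There is an absolute constant $C_0$ such that, for every $K$,*
$$\kappa(K)/300\ \le\ e(K)\ \le\ C_0\,\kappa(K).$$
*More precisely:*

(a) *Let $F\succeq0$ on $K$ have degree at most $n$, with coefficients bounded operators on any Hilbert space. Then $F=\Sigma_0+\Delta\Sigma_1$, where $\Sigma_0,\Sigma_1$ are Hermitian squares and both terms have degree at most $n+C_0\kappa$.*

(b) *For each integer $0\le c<\kappa/300$ there are $d\le m$ and a $2\times2$ polynomial $F\succeq0$ on $K$, of degree at most $2d$, that has no certificate of degree $2d+c$.*

So the single weight $\Delta$ is as efficient, up to a constant factor, as all scalar weights together.

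**Corollary 2.**

(a) *We have $2/\ell\le\kappa\le2(1+\log m)/\ell$, and the logarithm cannot be removed. In particular $e(K)\ge m/150$, and a family of sets has bounded excess if and only if $\ell$ is bounded below on it.*

(b) *If every $I_j$ has length at least $\lambda\operatorname{diam}K$, then $e(K)=O(\lambda^{-1}\log m)$, however small the gaps are.*

(c) *For $K=[0,\varepsilon]\cup[\frac12,1]$ with $\varepsilon\le\frac14$, the excess has exact order $\log(1/\varepsilon)$.*

Now let $L$ be a linear map from $\mathbb R[x]_{\le2n}$ to Hermitian $p\times p$ matrices. Write $\mathbf H_k(w)=\big(L(wx^{\alpha+\beta})\big)_{\alpha,\beta=0}^k$, which is empty if $k<0$.

An *elementary weight* is a Hermitian matrix polynomial $W\succeq0$ on $K$, together with integers $0\le d_i\le m$, such that $\deg W_{ij}\le d_i+d_j$, $\det W\not\equiv0$, and $\Delta W^{-1}$ is a polynomial. These weights are matrix analogues of products of natural generators.

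**Theorem 3.** *The following are equivalent.*

(i) *$L$ is represented by a positive matrix measure on $K$, or equivalently by a positive quadrature rule with nodes in $K$.*

(ii) *$L$ extends to degree $2n'$, where $n'=n+\lceil C_0\kappa/2\rceil$, with $\mathbf H_{n'}(1)\succeq0$ and $\mathbf H_{n'-m}(\Delta)\succeq0$.*

(iii) *For every elementary weight of size $2p$, the block matrix $\big(L(W_{ij}x^{\alpha+\beta})\big)$, indexed by $(i,\alpha),(j,\beta)$ with $0\le\alpha\le n-d_i$ and $0\le\beta\le n-d_j$, is positive semidefinite.*

*An extension by fewer than $\kappa/300$ degrees does not suffice in general, even if all scalar localizing conditions are imposed.*

For two intervals put
$$w_0=\frac{(x-a_1)(b_2-x)}{b_2-a_1},\qquad w_1=\frac{(x-b_1)(x-a_2)}{a_2-b_1},\qquad w=w_0'w_1-w_0w_1'.$$
We will see that $w^2=w_0^2+w_1^2+2\varrho\, w_0w_1$ for a constant $\varrho>1$.

**Theorem 4.** *Let $m=2$. Then $L$ has a representing measure on $K$ if and only if $\mathbf H_n(1)\succeq0$, $\mathbf H_{n-2}(\Delta)\succeq0$, and*
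$$\begin{pmatrix}\mathbf H_{n-1}(w_0+t^2w_1)&t\,\mathbf H_{n-1}(w)\\ t\,\mathbf H_{n-1}(w)&\mathbf H_{n-1}(t^2w_0+w_1)\end{pmatrix}\succeq0\quad\text{for all real $t$ with } t^2\le\varrho-\sqrt{\varrho^2-1}.$$

We work over $\mathbb C$. Real versions of Theorem 1(a) and of the moment criteria follow by taking real parts, with sums of squares in place of squares. We do not treat isolated points, and we do not compute $C_0$.

**Method.** A spectral factorization replaces $F$ by one Hermitian unitary matrix per gap. This removes the degree and the zeros of $F$ from the problem. What remains is a question about sections of a flat bundle, which we answer with Hörmander's $L^2$ method. Multivalued factorization and the extremal argument in §5 follow the tradition of Widom [W] and Abrahamse–Douglas [AD]. Criterion (iii) is analogous to Abrahamse's Pick theorem [A].

Below, $C$ denotes absolute constants. They do not depend on $K$, on $m$, or on any matrix size.

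## 2. Potential theory

For the standard facts used here see [R, EY]. Let $G(z,x)$ be the Green function of $\Omega$, extended by $0$ on $K$. Put $G=G(\cdot,\infty)$ and $g=\kappa G$. On $\mathbb C$,
$$\nabla^2G=2\pi\omega,\qquad \nabla^2G(\cdot,x)=2\pi(\omega_x-\delta_x).$$
The supremum of $\omega_x(I_j)$ over either gap adjacent to $I_j$ is $1$. Hence $\kappa\ge2/\ell$.

### Charts

The *comb map* $\Theta$ satisfies $\operatorname{Im}\Theta=G$ on the upper half-plane $\mathbb C^+$ and $\operatorname{Re}\Theta(x)=\pi\omega((-\infty,x])$ on $\mathbb R$. Let $\theta_k$ be the value of $\operatorname{Re}\Theta$ on $\Gamma_k$. Then $\Theta$ maps $\mathbb C^+$ conformally onto the half-strip $\{0<\operatorname{Re}<\pi,\ \operatorname{Im}>0\}$ with vertical slits at $\theta_1,\dots,\theta_{m-1}$. Moreover
$$|\Theta'(z)|=|\Delta(z)|^{-1/2}\prod_{k=1}^{m-1}|z-z_k|,\qquad z_k\in\Gamma_k .$$
We use this formula on all of $\mathbb C\setminus E$. Put $d\mu=|\kappa\Theta'|^2dA$, where $dA$ is area, and $h_k=g(z_k)$.

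For $0\le k\le m$ and $\rho\le\pi\ell\kappa$, let $D_k(\rho)$ be the set $\{\kappa|\Theta-\theta_k|<\rho\}\subset\overline{\mathbb C^+}$ together with its mirror image. It meets no gap other than $\Gamma_k$. Since $\pi\ell\kappa\ge2\pi$, the sets $D_k(3)$ are disjoint.

The function $f_k=\kappa^2(\Theta-\theta_k)^2$ is real on $D_k(\rho)\cap\mathbb R$. By reflection it is a proper holomorphic map of $D_k(\rho)$ onto the disc of radius $\rho^2$. Its zeros are the endpoints of $\Gamma_k$ and are simple, so its degree is at most $2$. Its only possible critical point is $z_k$, with value $-h_k^2$.

On $D_k(\rho)$ we write $f_k=\zeta^2$. Then $g=|\operatorname{Im}\zeta|$, and $\zeta$ is real on $K$ and imaginary on $\Gamma_k$. For a function $u$ on $D_k(\rho)$ define
$$\hat u(\zeta)=\sum_{f_k(z)=\zeta^2}u(z),$$
counting multiplicities. This operation preserves harmonicity and subharmonicity, and
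$$\int_{D_k(\rho)}u\,d\mu=\tfrac12\int_{|\zeta|<\rho}\hat u\,dA.\tag{1}$$

We use the boundary Harnack inequality in the following form. If $U>0$ is harmonic on $\{|\zeta|<\rho,\ \operatorname{Im}\zeta>0\}$ and vanishes continuously on the diameter, then $U/\operatorname{Im}\zeta$ varies by at most an absolute factor on $|\zeta|\le\rho/2$.

### Green function estimates

For $x\in\mathbb R\setminus K$, put $r_x(s)=G(s,x)/G(s)$ if $s\in\mathbb R\setminus K$, and $r_x(s)=(d\omega_x/d\omega)(s)$ if $s\in K\setminus E$. In both cases
$$r_x(s)=\lim_{t\downarrow0}G(s+it,x)/G(s+it).$$

**Lemma 5.** *The function $r_x$ is nondecreasing to the left of $x$ and nonincreasing to the right of $x$.*

*Proof.* Suppose that $s_2$ lies between $s_1$ and $x$ and that $r_x(s_1)>\lambda>r_x(s_2)$. Put $u=G(\cdot,x)-\lambda G$. By the maximum principle, every component of $\{u>0\}$ contains $x$, and every component of $\{u<0\}$ is unbounded.

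The function $u$ is symmetric under conjugation. So in the closed upper half-plane there is a path from $s_1$ to $x$ on which $u>0$, and a path from $s_2$ to $\infty$ on which $u<0$, except possibly at the initial points. These paths are disjoint, but their endpoints interlace on $\mathbb R\cup\{\infty\}$. This is impossible. ∎

Averaging over an interval gives
$$r_x(s)\le\omega_x(I_j)/\omega(I_j)\quad\text{if $I_j$ lies between $s$ and $x$.}\tag{2}$$
The reverse inequality holds if $s$ lies between $I_j$ and $x$.

Call $k\in\{1,\dots,m-1\}$ *high* if $h_k>2$, and *low* otherwise. Put $v=\sum_{k\text{ high}}G(\cdot,z_k)$.

**Lemma 6.**

(a) *For $x\in\mathbb R\setminus K$ we have $\omega_x\le C\kappa\,\omega/\min(1,g(x))$.*

(b) *We have $\sum_{k\text{ high}}\omega_{z_k}\le C\kappa\,\omega$, and $v\le C$ on every $D_j(1)$.*

(c) *Let $s\in\Gamma_j$, $d=\operatorname{dist}(s,K)$ and $|z-s|\le d/8$. Then $g(z)\ge g(s)/2$, and $z\notin D_k(3)$ for $k\ne j$. Also*
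$$|\kappa\Theta'(z)|\le\frac{Cg(s)}d\min\Big(1,\frac{|z-z_j|}d\Big),\qquad \sum_{k\ne j}G(z,z_k)\le Cg(s),$$
$$G(z,x)\le\log\Big(1+\frac{3d}{|z-x|}\Big)+C+Cg(s)\qquad(x\in\Gamma_j).$$
*The minimum is omitted if $j\in\{0,m\}$.*

*Proof.* (a) Let $x\in\Gamma_k$ and $\rho=\min(1,g(x))$. Apply boundary Harnack to $\hat u$, where $u=G(\cdot,x)$ on $D_k(\rho)$. The normal derivative of $\hat u$ is $\hat r_x/\kappa$. Its integral over $(0,\rho/2)$ is at most $\pi$, because $\omega_x$ has mass $1$. Hence $r_x\le C\kappa/\rho$ on $K\cap D_k(\rho/2)$. By Lemma 5 the same bound holds on all of $K$.

(b) On $I_j$, the two adjacent gaps contribute at most $C\kappa$ to $\sum_{k\text{ high}} r_{z_k}$, by (a). The other gaps contribute at most $2\kappa$, by (2) applied to $I_{j-1}$ and $I_{j+1}$. This proves the first claim. It follows that the normal derivative of $\hat v$ is at most $C$. Since $v$ is harmonic on $D_j(2)\setminus K$, boundary Harnack gives the second claim.

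(c) By symmetry assume $\operatorname{Im}z\ge0$. The function $\kappa\Theta$ continues to the disc of radius $d$ about $s$, with imaginary part $g>0$. The Borel–Carathéodory inequality gives
$$\kappa|\Theta(z)-\Theta(s)|\le\tfrac27g(s),$$
so $g(z)\ge\frac57g(s)$. If $z\in D_k(3)$, then $g(s)<21/5$. Thus $\kappa|\theta_k-\theta_j|<3+6/5<2\pi$, and $k=j$.

The bound on $\Theta'$ follows from Cauchy's estimates and $\Theta'(z_j)=0$. By (2), $\sum_{k\ne j}G(s,z_k)\le2g(s)$, and Harnack's inequality transfers this bound to $z$.

For the last inequality, let $e$ be a point of $K$ nearest to $s$, and let $I$ be the interval of $K$ containing $e$. Let $I'\subset I$ be the segment with endpoint $e$ and length $\rho=\min(d,|I|)$. With primes referring to $I'$,
$$G(z,x)\le G'(z,x)=\int\log\frac{|x-t|}{|x-z|}\,d\omega_z'(t)+G'(z)\le\log\Big(1+\frac{3d}{|z-x|}\Big)+\log\frac{12d}\rho .$$
Finally, by Harnack's inequality,
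$$CG(s)\ge G(e+id)=\int\log\frac{|e+id-t|}{|e-t|}\,d\omega(t)\ge\ell\log\frac d\rho .$$
Since $1/\ell\le\kappa$, this gives $\log(d/\rho)\le Cg(s)$. ∎

## 3. Factorization

Let $\mathcal D=\mathbb C^+\cup\mathbb C^-\cup(K\setminus E)$. All holomorphic functions on $\mathcal D$ considered below continue analytically across the gaps from either side. Subscripts $\pm$ denote their upper and lower boundary values on the gaps.

Fix a branch $y=\sqrt\Delta$ on $\mathcal D$. It is real on $K$, and $y_+=-y_-$.

A *twist* is a tuple $J=(J_0,\dots,J_m)$ of Hermitian unitary matrices of a common size $r$. The rule $\sigma_+=J_k\sigma_-$ on $\Gamma_k$ glues $\mathcal D\times\mathbb C^r$ into a flat unitary bundle $V_J$ over $\mathbb C\setminus E$. Since $J_k^2=I$, a holomorphic section near $e\in E$ is a single-valued function of $\sqrt{z-e}$.

**Lemma 7.** *Let $F\succ0$ on $K$ have size $p$ and degree at most $n$. There are a twist $J$ of size $2p$ and a holomorphic $p\times2p$ function $H$ on $\mathcal D$ such that*
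$$F(z)=H(z)H(\bar z)^*,\qquad H_+=H_-J_k\ \text{ on }\Gamma_k,\qquad H(z)=O(1+|z|^{n/2}).$$
*Here $J_k=\begin{pmatrix}0&U_k^*\\U_k&0\end{pmatrix}$ with $U_k$ unitary and $U_0=I$. If $n$ is even, then also $U_m=I$.*

*Proof.* Lift $F|_K$ to the unit circle by the universal covering $\mathbb D\to\Omega$. The lift is bounded and boundedly invertible. By the Wiener–Masani theorem [WM], it equals $OO^*$ with $O,O^{-1}\in H^\infty$, and $O$ is unique up to a constant unitary right factor. Deck transformations therefore change $O$ only by such factors.

Taking branches, we obtain bounded and boundedly invertible holomorphic functions $H_1$ on $\mathbb C^+$ and $H_2$ on $\mathbb C^-$. They satisfy $H_iH_i^*=F$ almost everywhere on $K$, and $H_{1,+}=H_{2,-}U_k$ on $\Gamma_k$. The two rays are joined through $\infty\in\Omega$, so we may take $U_0=U_m=I$.

Multiply $H_1$ by $e^{-in\Theta(z)/2}$ and $H_2$ by $\overline{e^{-in\Theta(\bar z)/2}}$. This multiplies $U_k$ by $e^{-in\theta_k}$, where $\theta_0=0$ and $\theta_m=\pi$. Now $H_i^{\pm1}=O(e^{\pm nG/2})$.

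Extend each $H_i$ to the other half-plane by
$$H_i(z)=F(z)\big(H_i(\bar z)^*\big)^{-1}.$$
The boundary values agree almost everywhere on $K$, so the extension is holomorphic on $\mathcal D$. It is $O(1+|z|^{n/2})$, and $H_{1,-}=H_{2,+}U_k$. Take $H=2^{-1/2}(H_1\ \ H_2)$. ∎

**Lemma 8.** *Let $J$ be a twist with $J_0=J_m$. There are a square holomorphic matrix function $Y$ on $\mathcal D$ and integers $0\le d_i\le m$ such that:*

- *$Y_+=Y_-J_k$ on $\Gamma_k$, and $Y$ is invertible off $E$;*
- *$Y$ and $yY^{-1}$ are bounded near $E$;*
- *$\operatorname{diag}(z^{-d_i})Y$ and its inverse are bounded near $\infty$.*

*The function $W(z)=Y(z)Y(\bar z)^*$ is an elementary weight. If the $J_k$ are traceless and $2\times2$, then $\det W$ is a positive multiple of $\Delta$, and $d_1+d_2=m$.*

*Proof.* The locally bounded holomorphic rows with these jumps are the sections of a holomorphic vector bundle on the Riemann sphere. Indeed, near an endpoint $e$ of $\Gamma_k$, a basis is given by the rows of
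$$\tfrac12(I+J_k)+\tfrac12\sqrt{z-e}\,(I-J_k),$$
and at $\infty$ there is no monodromy. By the Birkhoff–Grothendieck theorem [G], this bundle is a direct sum of line bundles $\mathcal O(-d_i)$. Their generators over $\mathbb C$ form the rows of $Y$, which then has the three listed properties.

The $i$-th row of $Y$ is $O(|z|^{d_i})$, and the $i$-th column of $yY^{-1}$ is $O(|z|^{m-d_i})$. Their norms are nonzero subharmonic functions on $\mathbb C$, so they cannot tend to $0$ at $\infty$. Hence $0\le d_i\le m$.

The functions $W$ and $\Delta W^{-1}$ have no jumps, are locally bounded, and grow polynomially. So they are polynomials, and $\deg W_{ij}\le d_i+d_j$. In the traceless $2\times2$ case, $\det Y/y$ is a polynomial without zeros, hence a constant. This gives the last assertion. ∎

## 4. The upper bound

The following proposition is the main step.

**Proposition 9.** *For every twist $J$ there are at most countably many holomorphic sections $\sigma_i$ of $V_J$, each bounded near $E$ and $O(|z|^N)$ at $\infty$ with $N=C\kappa$, such that*
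$$T(x)=\sum_i\sigma_i(x+i0)\,\sigma_i(x+i0)^*$$
*converges on $\mathbb R\setminus E$ and satisfies*
$$T\preceq I\ \text{ on }K\setminus E,\qquad T\succeq J_k\ \text{ on }\Gamma_k .$$

*Proof of Theorem 1(a) from Proposition 9.* First let $F\succ0$ on $K$ be a matrix polynomial. Take $H$ and $J$ from Lemma 7, and apply the proposition to the twist $-J$.

Each $q_i=H\sigma_i/y$ has no jumps and is $O(|z-e|^{-1/2})$ at each $e\in E$. So $q_i$ is a vector polynomial of degree at most $n/2+N-m$. The sum $\Sigma_1=\sum q_iq_i^*$ converges pointwise on $\mathbb R\setminus E$, hence coefficientwise.

On $\Gamma_k$ we have $F=H_+J_kH_+^*$ and $|y|^2=-\Delta$. Therefore
$$\Sigma_0:=F-\Delta\Sigma_1=\begin{cases}H(I-T)H^*&\text{on }K\setminus E,\\ H_+(J_k+T)H_+^*&\text{on }\Gamma_k.\end{cases}$$
Thus $\Sigma_0,\Sigma_1\succeq0$ on $\mathbb R$, and $\Sigma_0$ and $\Delta\Sigma_1$ have degree at most $n+2N$.

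For general $F$, apply this to $\Pi F\Pi+\varepsilon\Pi$ on the range of a finite-rank projection $\Pi$, with $0<\varepsilon\le1$. On $K$, both terms lie between $0$ and $(1+\max_K\|F\|)I$. So their coefficients are bounded uniformly in $\Pi$ and $\varepsilon$. Take a weak operator cluster point as $\Pi\uparrow I$ and $\varepsilon\to0$. Finally, an operator polynomial that is positive semidefinite on $\mathbb R$ is a Hermitian square, by the operator Fejér–Riesz theorem [Ro]. ∎

To prove the proposition we use the Hörmander–Demailly estimate [H, D] in the following form.

> Let $V$ be a flat unitary bundle on an open set in $\mathbb C$, let $\psi$ be subharmonic there, and let $\alpha$ be a smooth compactly supported section. Suppose that $\nabla^2\psi\ge\tau$ near $\operatorname{supp}\alpha$, where $\tau\ge0$ is continuous. Then $\partial u/\partial\bar z=\alpha$ has a solution with
> $$\int|u|^2e^{-\psi}dA\le4\int|\alpha|^2\tau^{-1}e^{-\psi}dA,$$
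> provided the right side is finite.

The solution of least norm depends linearly on $\alpha$.

*Proof of Proposition 9.*

**Step 1: the weight.** Fix a smooth cutoff $0\le\chi_0\le1$ that equals $1$ on $[0,\frac52]$ and has support in $[0,3)$. On $D_k(3)$ put
$$\lambda_k=\chi_0(|\zeta|)\big(4\log|\zeta|+\mathbf 1_{k\text{ low}}\log|\zeta^2+h_k^2|\big),$$
and put $\lambda_k=0$ elsewhere. Define
$$\psi_0=-2\log|\kappa\Theta'|+\sum_{k=0}^m\lambda_k-2v+B\big(g+\sqrt{1+g^2}\big).$$

The singularity of the first term at $z_k$ is cancelled by $-2v$ if $k$ is high. If $k$ is low, it is cancelled by $\lambda_k$, since $f_k+h_k^2$ has a double zero at $z_k$ and no other zero. So $\psi_0$ is continuous on $\mathbb C\setminus E$.

On $\mathbb C\setminus E$ there remain two negative contributions to $\nabla^2\psi_0$.

- The term $-2v$ contributes $-4\pi\sum_{k\text{ high}}\omega_{z_k}$. For large $B$ this is dominated by $B\nabla^2g=2\pi B\kappa\omega$, by Lemma 6(b).
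- The cutoffs contribute at least $-C|\kappa\Theta'|^2$, on a set where $g<3$. For large $B$ this is dominated by $B\nabla^2\sqrt{1+g^2}=B(1+g^2)^{-3/2}|\kappa\Theta'|^2$.

We can therefore fix an absolute constant $B$ such that $\psi_0$ is subharmonic on $\mathbb C\setminus E$ and
$$\nabla^2\psi_0\ge|\kappa\Theta'|^2\quad\text{where }g<3.\tag{3}$$

Let $\delta=|\zeta|$ on each $D_k(1)$, and $\delta=1$ elsewhere. Since $v\ge0$,
$$e^{-\psi_0}dA\ge C^{-1}\delta^{-4}e^{-2Bg}\,d\mu.\tag{4}$$

We also need two upper bounds:
$$\int_{D_k(1)\setminus D_k(1/8)}e^{-\psi_0}dA\le C,\tag{5}$$
$$\int_{|z-s|<d/8}e^{-\psi_0}dA\le Ce^{Cg(s)}\qquad\big(s\in\Gamma_j,\ g(s)\ge\tfrac1{16},\ d=\operatorname{dist}(s,K)\big).\tag{6}$$

To prove them, note that $e^{-\psi_0}dA\le e^{2v-\sum\lambda_k}d\mu$. The integral of $|\zeta^2+h^2|^{-1}$ over $\frac1{32}\le|\zeta|\le3$ is bounded uniformly in $h$, because one of the two factors $|\zeta\pm ih|$ is at least $|\zeta|$. So (1) and Lemma 6(b) give (5).

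For (6) use Lemma 6(c). The disc meets no chart $D_k(3)$ with $k\ne j$. On the disc $g\ge\frac1{32}$, and its $\mu$-area is at most $Cg(s)^2$. If $j$ is not high, then $v\le Cg(s)$ on the disc, and the same integrability gives (6). If $j$ is high, then on the disc $e^{-\lambda_j}\le C$ and
$$|\kappa\Theta'|\,e^{v}\le Cd^{-1}g(s)e^{Cg(s)},$$
which again gives (6).

Let $A\ge8$ be a large absolute constant, chosen at the end. The constants $C$ do not depend on $A$. Put
$$\psi=\psi_0+4Ag,\qquad\|\sigma\|^2=\int|\sigma|^2e^{-\psi}dA,\qquad N=(B+2A)\kappa .$$

**Step 2: pointwise estimates.** Suppose that $\|\sigma\|<\infty$ and that $\sigma$ is holomorphic on $D_k(\frac12)\setminus E$. By (4), $\sigma/f_k$ is square integrable in the variable $\sqrt{z-e}$ at each endpoint $e$ of $\Gamma_k$, so it is bounded there. Hence $|\sigma/f_k|^2$ is subharmonic on $D_k(\frac12)$. Apply the operation $u\mapsto\hat u$ to it, and use the mean value inequality on a disc of radius $1/A$. With (1) and (4) this gives
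$$|\sigma(x)|^2\le CA^2|\zeta|^4e^{4Ag(x)}\|\sigma\|^2\qquad(x\in D_k(\tfrac14)).\tag{7}$$

Next let $x\in K$ lie in no $D_k(\frac14)$. By reflection, $\kappa\Theta$ maps a neighbourhood of $x$ conformally onto a disc of radius $1/A$, and this neighbourhood misses every $D_k(\frac18)$. So every holomorphic section satisfies
$$|\sigma(x)|^2\le CA^2\int_{\mathbb C\setminus\bigcup_kD_k(1/8)}|\sigma|^2e^{-\psi}dA.\tag{8}$$

Finally, a section of finite norm that is holomorphic for large $|z|$ is $O(|z|^N)$. This follows from (4) and the mean value inequality on the disc of radius $|z|/2$ about $z$.

**Step 3: sections peaking at the endpoints.** Put $P_k=(I+J_k)/2$. Let $\xi=(\xi_0,\dots,\xi_m)$ with $\xi_k\in\operatorname{ran}P_k$. Fix a smooth cutoff $\chi$ that equals $1$ on $[0,\frac12]$ and has support in $[0,1)$. Define
$$\phi_\xi=\chi(|\zeta|)\,e^{-A\zeta^2}\xi_k\quad\text{on }D_k(1),$$
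and $\phi_\xi=0$ elsewhere. This is a smooth section of $V_J$, because $J_k\xi_k=\xi_k$. On $D_k(1)$ we have $g\le1$, so
$$|e^{-A\zeta^2}|^2e^{-4Ag}=e^{-2A|\zeta|^2+4Ag^2-4Ag}\le e^{-2A|\zeta|^2}.\tag{9}$$

Let $u_\xi$ be the solution of least norm of $\bar\partial u=\bar\partial\phi_\xi$. The right side is supported where $\frac12\le|\zeta|<1$, and $|\bar\partial\chi(|\zeta|)|\le C|\kappa\Theta'|$. The charts are disjoint, so (3), (5) and (9) give
$$\|u_\xi\|^2\le Ce^{-A/2}|\xi|^2 .$$

Define a matrix function $S$ by $S(z)\xi=\phi_\xi(z)-u_\xi(z)$. By Step 2, its columns are holomorphic sections that are bounded near $E$ and are $O(|z|^N)$. By (7),
$$|u_\xi(x)|\le\varepsilon|\zeta|^2|\xi|\quad\text{if }x\in D_k(\tfrac14)\text{ and }g(x)\le\tfrac1{16},\qquad\text{where }\varepsilon=CAe^{-A/8}.$$
For large $A$ we obtain three estimates.

First, on $K\cap D_k(\frac14)$ we have $\|S\|\le e^{-A\zeta^2}+\varepsilon\zeta^2\le1-\zeta^2/4$. Hence
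$$SS^*\preceq(1-\zeta^2/4)I\quad\text{on }K\cap D_k(\tfrac14).\tag{10}$$

Second, (8), (5) and (9) give
$$SS^*\preceq CA^2e^{-A/32}I\preceq\tfrac12I\quad\text{on the rest of }K.\tag{11}$$

Third, let $x\in\Gamma_k$ with $g=g(x)\le\frac1{16}$, so that $\zeta^2=-g^2$. Then $S_+S_+^*$ differs from $e^{2Ag^2}P_k$ in norm by at most $(2\varepsilon e^{A/256}+\varepsilon^2)g^2\le g^2$. Hence
$$S_+S_+^*-J_k\succeq(e^{2Ag^2}-1)P_k+(I-P_k)-g^2I\succeq0.\tag{12}$$

**Step 4: sections that are large in the gaps.** Let $\mathcal H$ be the Hilbert space of holomorphic sections of finite norm. Fix $s\in\Gamma_j$ with $g(s)\ge\frac1{16}$, and let $d=\operatorname{dist}(s,K)$.

Let $\tilde G$ be the average of $G(\cdot,a)$ over the disc $|a-s|<d/2$. Then $0\le\tilde G\le G(\cdot,s)$. Outside this disc $\tilde G=G(\cdot,s)$, and inside it $\nabla^2\tilde G=-8/d^2$. By Lemma 6(a), $4A\kappa\omega\ge3\omega_s$ for large $A$. So
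$$\psi_s=\psi-2G(\cdot,s)-\tilde G$$
is subharmonic on $\mathbb C\setminus E$. It satisfies $\psi_s\le\psi$, and $\nabla^2\psi_s\ge8/d^2$ on the disc.

Given a unit vector $\xi$ in the fibre at $s$, extend it to a flat section on the disc. Multiply by a cutoff that equals $1$ for $|z-s|\le d/16$, is supported in $|z-s|<d/8$, and has gradient at most $C/d$. Call the result $\phi$, and solve $\bar\partial u=\bar\partial\phi$ with the weight $\psi_s$.

By Lemma 6(c), $g\ge g(s)/2$ on $\operatorname{supp}\phi$, and $G(\cdot,s)\le C+Cg(s)$ on $\operatorname{supp}\bar\partial\phi$. So (6) gives
$$\|\phi\|^2+\int|u|^2e^{-\psi_s}dA\le Ce^{(C-2A)g(s)}\le Ce^{-A/16}$$
for large $A$. The function $e^{-\psi_s}$ is not integrable at $s$, and $u$ is holomorphic near $s$. Hence $u(s)=0$. Thus $\phi-u\in\mathcal H$ takes the value $\xi$ at $s$ and has squared norm at most $\eta:=Ce^{-A/16}$.

Let $(e_i)$ be an orthonormal basis of $\mathcal H$, and put
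$$T'(x)=\eta\sum_i e_i(x+i0)e_i(x+i0)^*=\eta\,\mathrm{ev}_x\mathrm{ev}_x^*,$$
where $\mathrm{ev}_x$ is evaluation at $x+i0$. We have just shown that $T'\succeq I$ at every gap point with $g\ge\frac1{16}$. On $K$, estimates (7) and (8) give $T'\preceq CA^2\eta\,\delta^4I\preceq\frac14\delta^4I$ for large $A$.

**Step 5: conclusion.** All conditions imposed on $A$ were absolute, so we can fix $A$. Let the $\sigma_i$ be the columns of $S$ together with the sections $\sqrt\eta\,e_i$. Then $T=SS^*+T'$.

On $K$ we have $T\preceq I$, by (10), (11) and the upper bound for $T'$. On $\Gamma_k$ we have $T\succeq J_k$: use (12) where $g\le\frac1{16}$, and $T'\succeq I$ elsewhere. ∎

## 5. The lower bound

Let $c\ge0$ be an integer. Assume that for every $d\le m$, every $2\times2$ polynomial $F\succeq0$ on $K$ of degree at most $2d$ has a certificate of degree $2d+c$. We show that $\kappa\le284c$. This proves Theorem 1(b).

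**Step 1: dividing a certificate by a factor of $F$.** Let $J$ be any $2\times2$ twist with $J_0=J_m$. Take $Y$ from Lemma 8, choose $t\in K\setminus E$, and put
$$d=\max(d_1,d_2),\qquad H=\operatorname{diag}\big((z-t)^{d-d_i}\big)Y,\qquad F(z)=H(z)H(\bar z)^*.$$
Then $F\succeq0$ on $K$, $\deg F\le2d$, and $H^{-1}=O(|z|^{-d})$ at $\infty$.

Take a certificate $F=\sum w_iQ_iQ_i^*$ of degree $2d+c$ in which the $w_i$ are products of natural generators. Each $\sqrt{w_i}$ has a branch on $\mathcal D$ that is real on $K$ and has jump $\pm1$ across each gap. Put
$$S=H^{-1}\big(\sqrt{w_1}\,Q_1\ \ \sqrt{w_2}\,Q_2\ \cdots\big).$$
Then
$$S(z)S(\bar z)^*=I,\qquad S_+=J_kS_-\epsilon_k\ \text{ on }\Gamma_k,\tag{13}$$
where the $\epsilon_k$ are diagonal sign matrices. In particular, the $\epsilon_k$ commute.

The function $S$ is meromorphic at $t$, and meromorphic in $\sqrt{z-e}$ at each $e\in E$. Since $SS^*=I$ on $K$, it has no poles at these points. Also $S=O(|z|^{c/2})$, and $\log\|S\|$ is subharmonic. The maximum principle gives
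$$\|S\|^2\le e^{cG}.\tag{14}$$

**Step 2: $c\ge1/(70\ell)$.** Choose $j$ with $\omega(I_j)=\ell$. Since $m\ge2$, we can choose the twist so that $J_{j-1}$ and $J_j$ anticommute. For $k\in\{j-1,j\}$ put
$$p_k(z)=\tfrac12\operatorname{tr}\big(J_kS(z)\epsilon_kS(\bar z)^*\big).$$
By (13), both boundary values of $p_k$ on $\Gamma_k$ equal $\frac12\operatorname{tr}S_-S_-^*$. So $p_k$ is holomorphic on $D_k(\pi\ell\kappa)$ and equals $1$ at the endpoints of $\Gamma_k$.

By (14), the harmonic function $u=e^{c\pi\ell}-\operatorname{Re}p_k$ is nonnegative on $D_k(\pi\ell\kappa)$. Also $\hat u(0)\le2(e^{c\pi\ell}-1)$. Let $x\in I_j$ bisect the $\omega$-mass of $I_j$, so that $|\zeta(x)|=\pi\ell\kappa/2$. Harnack's inequality for $\hat u$ gives
$$1-p_k(x)\le u(x)\le6(e^{c\pi\ell}-1).$$

On the other hand, the two maps $X\mapsto J_kX\epsilon_k$ are anticommuting self-adjoint involutions for the Hilbert–Schmidt inner product. So their sum has norm $\sqrt2$. Since $S(x)/\sqrt2$ is a unit vector,
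$$p_{j-1}(x)+p_j(x)\le\sqrt2 .$$
Hence $2-\sqrt2\le12(e^{c\pi\ell}-1)$, which gives $c\ell\ge1/70$.

**Step 3: a bound on Green sums.** Fix $1\le j\le m-1$, a point $s\in\Gamma_j$, and points $x_k\in\Gamma_k$ for $k\in\{1,\dots,m\}\setminus\{j\}$. Put
$$\Phi=\sum_{1\le k\le m-1,\ k\ne j}G(\cdot,x_k).$$
We claim that
$$\Phi(s)\le2cG(s).\tag{15}$$

Let $b$ be holomorphic on $\mathbb C^+$ with $|b|=e^{\Phi-cG}$. By symmetry of the Green functions, $\arg b$ is locally constant on the gaps, apart from jumps of $\pm\pi$ at the poles. So $\bar b/b$ is a constant $u_k^2$ on $\Gamma_k$. Since $c$ is an integer, we may take $u_0=u_m$.

Apply Step 1 with $J_k=\begin{pmatrix}0&u_k\\\bar u_k&0\end{pmatrix}$. By (13), $(S_{1i})_+^2=u_k^2(S_{2i})_-^2$ on $\Gamma_k$ for every $i$. For unimodular constants $\alpha_i$ define
$$\varphi(z)=\begin{cases}b(z)\sum_i\alpha_iS_{1i}(z)^2,&z\in\mathbb C^+,\\[2pt] \overline{b(\bar z)}\sum_i\alpha_iS_{2i}(z)^2,&z\in\mathbb C^-.\end{cases}$$
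The two formulas agree on the gaps. So $\varphi$ is meromorphic on $\Omega$, with at most simple poles at the $x_k$. It is bounded at $\infty$ by (14), and its boundary values on $K$ have modulus at most $1$.

Consider the function
$$R(z)=\frac{\prod_{1\le k\le m,\ k\ne j}(z-x_k)}{(z-s)\sqrt{-\Delta(z)}},$$
with the square root single-valued on $\mathbb C\setminus K$. It is $O(z^{-2})$ at $\infty$. On $K$, its boundary values satisfy $R_-=-R_+$ and are purely imaginary. Moreover $R_+/i$ has constant sign on $K$, because the rational factor and the square root each change sign from one interval to the next.

The residue theorem for $\varphi R$ now gives
$$\varphi(s)=\int_K\tfrac12(\varphi_++\varphi_-)\,d\nu,$$
where $\nu$ is a constant multiple of $|R_+|\,dx$. The same formula for the function $1$ shows that $\nu$ is a probability measure. Hence $|\varphi(s)|\le1$.

Choosing the $\alpha_i$ suitably, we get $|b(s)|\sum_i|S_{1i}(s+i0)|^2\le1$. By (13), the first rows of $S_+(s)$ and $S_-(s)$ have inner product $1$. So (14) gives $\sum_i|S_{1i}(s+i0)|^2\ge e^{-cG(s)}$. These two inequalities prove (15).

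**Step 4: conclusion.** Fix $j$ in the definition of $\kappa$. For $j<k<m$ and $s\in\Gamma_j$, the reverse of (2) gives
$$\omega_{x_k}(I_j)/\omega(I_j)\le G(s,x_k)/G(s).$$
By (15), these gaps together contribute at most $2c$. Using $s\in\Gamma_{j-1}$, the same holds for the gaps with $0<k<j-1$. At most four gaps remain, and each contributes at most $1/\ell\le70c$. So $\kappa\le284c$. This completes the proof of Theorem 1. ∎

## 6. The moment problem

For $F=\sum F_ix^i$ put $\Lambda(F)=\sum\operatorname{tr}(L(x^i)F_i)$. Since $K$ is compact, the moment maps of finitely atomic positive measures on $K$ form a closed convex cone. By separation, $L$ has a representing measure on $K$ if and only if $\Lambda(F)\ge0$ for all $F\succ0$ on $K$ of degree at most $2n$. In that case it has a finitely atomic one.

*Proof of Theorem 3.* Condition (i) implies (ii) and (iii) by integration. If (ii) holds, the extended functional $\Lambda$ is nonnegative on the certificates of Theorem 1(a), so (i) holds.

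Assume (iii), and let $F\succ0$ on $K$ have degree at most $2n$. Take $H,J$ from Lemma 7 and $Y,W$ from Lemma 8. The function $Q=HY^{-1}$ has no jumps and is $O(|z-e|^{-1/2})$ at each $e\in E$. So $Q$ is a polynomial, and its $i$-th column $Q_i=\sum_\alpha Q_{i\alpha}x^\alpha$ has degree at most $n-d_i$. We obtain a factorization with no extra degree:
$$F=QWQ^*.\tag{16}$$
Therefore
$$\Lambda(F)=\sum Q_{j\beta}^*\,L(W_{ij}x^{\alpha+\beta})\,Q_{i\alpha}\ge0,$$
by (iii) for the elementary weight $W^T$. This proves (i).

For the last assertion, take $F$ from Theorem 1(b). The polynomials with a certificate of degree $2d+c$ form a closed cone. Indeed, finitely many weights suffice, and on $K$ each term is bounded by the sum. Separate $F$ from this cone. The resulting functional satisfies all scalar localizing conditions up to degree $2d+c$, but its restriction to degree $2d$ has no representing measure on $K$. ∎

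The proof shows that in (iii) it suffices to test one weight for each tuple $(U_1,\dots,U_{m-1})\in U(p)^{m-1}$. This family does not depend on $n$.

*Proof of Theorem 4.* We have $w_i'=\pm1$ at the zeros of $w_i$. So $w^2-w_0^2-w_1^2$, which has degree at most $4$, vanishes on $E$. It therefore equals $2\varrho w_0w_1$ for some constant $\varrho$.

Also $w(b_1)=w_0(b_1)>0$ and $w(a_2)=-w_0(a_2)<0$. Since $w_1$ vanishes at both points, $w_0,w_1,w$ form a basis of $\mathbb R[x]_{\le2}$. Moreover $w$ has a zero in $\Gamma_1$, where $w_0w_1<0$. Evaluating the identity there gives $\varrho\ge1$. Linear independence excludes $\varrho=1$.

Put
$$W_t=\begin{pmatrix}w_0+t^2w_1&tw\\tw&t^2w_0+w_1\end{pmatrix},\qquad \det W_t=(1-2\varrho t^2+t^4)\,w_0w_1 .$$
In the stated range of $t$ we have $W_t\succeq0$ on $K$. So the conditions are necessary.

For sufficiency, diagonalize the single unitary $U_1$ in Lemma 7. The twist becomes a direct sum of traceless $2\times2$ twists. So (16) becomes a sum of terms $QWQ^*$ in which $W$ is $2\times2$, $\det W=\gamma w_0w_1$ with $\gamma>0$, and $d_1+d_2=2$. We show that $\Lambda$ is nonnegative on each such term. We may assume $d_1\le d_2$.

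Suppose $(d_1,d_2)=(0,2)$. Then $W_{11}$ is a positive constant. Completing the square gives $QWQ^*=qq^*+\Delta\tilde q\tilde q^*$ with $\deg q\le n$ and $\deg\tilde q\le n-2$. The first two conditions of the theorem apply.

Suppose $(d_1,d_2)=(1,1)$. Write $W=w_0X_0+w_1X_1+wX_2$ with constant Hermitian $X_i$. The quadratics $w_0,w_1,w$ satisfy only one quadratic relation up to scale. So for some real $\lambda$,
$$\det(s_0X_0+s_1X_1+s_2X_2)=\gamma s_0s_1+\lambda(s_0^2+s_1^2+2\varrho s_0s_1-s_2^2).$$
If $\lambda<0$, then $X_2$ is definite, while $\operatorname{tr}(W\operatorname{adj}X_2)=-2\lambda w$ changes sign on $K$. This contradicts $W\succeq0$ on $K$. So $\lambda\ge0$.

After rescaling $W$ we may therefore assume $(\gamma,\lambda)=(1-2\varrho t^2+t^4,\ t^2)$, with $t^2<\varrho-\sqrt{\varrho^2-1}$. Then $W$ and $W_t$ define the same ternary quadratic form.

The determinant is a Lorentz form on the Hermitian $2\times2$ matrices. It is nondegenerate on the span of the coefficients of $W$, and on that of $W_t$, because each span contains a definite matrix. By Witt's theorem, some Lorentz isometry carries $W_t$ to $W$. This isometry preserves the positive cone, so it has the form $X\mapsto MXM^*$ or $X\mapsto MX^TM^*$. As $W_t$ is symmetric, $W=MW_tM^*$. The third condition of the theorem now gives $\Lambda(QWQ^*)\ge0$. ∎

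## 7. Proof of Corollary 2

(a) Let $x\in\Gamma_k$. Let $U$ be the union of $I_j$ and the intervals between $I_j$ and $x$, say $i$ intervals in all. By Lemma 5,
$$\frac{\omega_x(I_j)}{\omega(I_j)}\le\frac{\omega_x(U)}{\omega(U)}\le\frac1{i\ell}.$$
Summing over the gaps on both sides of $I_j$ gives $\kappa\le2(1+\log m)/\ell$. The bound $\kappa\ge2/\ell$ was noted in §2. The two stated consequences follow from Theorem 1 and $m\le1/\ell$.

To see that the logarithm is needed, we construct sets for which, up to arbitrarily small errors,
$$\omega(I_j)=1/m\quad\text{and}\quad\sup_{x\in\Gamma_k}\omega_x(I_1)\ge1/k\qquad(1\le j,k\le m).$$
For such sets $\kappa\ge(\log m)/(2\ell)$.

Start with one interval. Given such a set with $m$ intervals and Green function $G$, add an interval $[X,X']$ far to the right. Choose $X'$ by continuity so that the new interval has equilibrium mass $1/(m+1)$. Its harmonic measure at $z$ is at most $G(z)/G(X)$. So, as $X\to\infty$, the harmonic measures of the old intervals converge locally uniformly to their old values. This preserves the inequalities for $k\le m$.

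On a fixed large circle these harmonic measures are all close to $1/m$. By the maximum principle, their ratios at $\infty$ are close to $1$. So all equilibrium masses are close to $1/(m+1)$. Letting $x\to+\infty$ gives the inequality for $k=m+1$.

(b) The measure $\omega$ is the balayage onto $K$ of the arcsine measure of $[a_1,b_m]$, so it dominates that measure on $K$. Hence $\ell\ge2\lambda/\pi$. Now apply (a) and Theorem 1.

(c) As in (b), $\omega(I_2)\ge\frac12$, so $\ell=\omega(I_1)$. Evaluating the equilibrium potential at $0$ gives
$$\ell\log(1/\varepsilon)\le\log(1/\operatorname{cap}K)\le\log8 .$$
Conversely, let $u$ be the Green potential, for the domain $\widehat{\mathbb C}\setminus I_2$, of the arcsine measure of $I_1$. Then $u=0$ on $I_2$, $u\le C\log(1/\varepsilon)$ on $I_1$, and $u(\infty)\ge1/C$. Since $u(\infty)=\int u\,d\omega$, we get $\ell\ge1/(C\log(1/\varepsilon))$. Now apply (a) and Theorem 1. ∎
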